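\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vare}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{\bf Stability criteria by time averages for nonautonomous linear differential systems with infinite delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the delay-dependent stability of nonautonomous linear differential equations is governed by time averages. For $x'(t)=-a(t)x(h(t))$ with $a\ge0$ and $h$ nondecreasing, the Myshkis--Yorke bound $3/2$ on the supremum of $\int_{h(t)}^t a$ can be replaced by the bound $1$ on its mean value. The constant $1$ is optimal, and neither the coefficient nor the delay has to be bounded. Criteria of the same kind follow for $n$-dimensional systems with infinite delay. For equations with bounded coefficients and a totally positive delay, this is the first of a sequence of explicit mean value tests which together are necessary and sufficient for exponential stability. The mean values converge to the exact growth exponent, which in the almost periodic case is given by a Thouless-type formula.
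\end{abstract}

\section{Introduction}

This paper deals with nonautonomous linear delay differential equations (DDEs)
\begin{equation}\label{gen}
x'(t)=\mathcal L(t)x_t,\qquad t\ge0,
\end{equation}
where $x(t)\in\R^n$, $x_t(\theta)=x(t+\theta)$ for $\theta\le0$, and the delay may be infinite. We ask how stability can be read from the coefficients when the stabilizing feedback is itself delayed. The difficulty is already present in the scalar equation
\begin{equation}\label{model}
x'(t)=-a(t)x(h(t)),\qquad a(t)\ge0,\quad h(t)\le t,
\end{equation}
whose delay is measured by $\sigma(t)=\int_{h(t)}^t a(u)\,du$.

Without delay, only the time averages of $a$ matter. With delay, the basic result is the $3/2$ theorem of Myshkis and Yorke \cite{Myshkis,Yorke}: equation \eqref{model} is asymptotically stable if $\int^\infty a=\infty$ and $\limsup_{t\to\infty}\sigma(t)<3/2$. It has been extended to unbounded delays \cite{Yoneyama}, to measurable data \cite{SB} and to systems \cite{STZ}; recent refinements are in \cite{Chudinov,Malygina}. Faria \cite{Faria} treated systems with infinite delay and unbounded coefficients. Her delay-dependent criteria assume bounded diagonal delays and a dominance inequality that holds at every large time. Many further sufficient conditions are given in the survey \cite{BBD} and in \cite{BB26}. Averages do appear in perturbative results, for delays that are close on average to a nominal one \cite{BMP,GHT} and for rapidly oscillating coefficients \cite{FZ,Gil}. A necessary and sufficient condition is known for scalar equations with \emph{positive} delayed feedback \cite{GH}. For negative feedback with general time dependence, we know of neither an averaged condition with a sharp constant nor an exact criterion in terms of averages of the coefficients. Our purpose is to provide both.

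The first main result, Theorem \ref{thmA}, is the estimate
\begin{equation}\label{intro1}
|x(t)|\le 9\,\exp\Big(-\int_s^t a(u)\big(1-\sigma(u)\big)\,du\Big)\max_{[h(s),s]}|x|,\qquad t\ge s .
\end{equation}
It holds for every locally integrable $a\ge0$ and every nondecreasing $h$, with no smallness or boundedness assumption. It also holds when $x(h(t))$ is replaced by any average of $x$ over $[h(t),t]$. So it suffices for stability that $\sigma<1$ \emph{on average}, and the constant $1$ cannot be increased. For systems with infinite delay we deduce that diagonal dominance is needed only on average, and that the diagonal delays may be unbounded (Theorem \ref{thmSys}). We also obtain a version for DDEs of the logarithmic norm inequality (Theorem \ref{thmNorm}).

The second main result, Theorem \ref{thmExact}, is an exact criterion. It concerns equations with bounded coefficients and a totally positive delay. This class includes \eqref{model} with a bounded delay and nondecreasing $h$, infinite delays of Erlang type, and certain cyclic systems of any dimension. We construct explicit functions $r_0,r_1,\dots$, each a finite sum of iterated integrals of the coefficients, whose upper mean values decrease to the growth exponent. For \eqref{model}, $r_0=-a(1-\sigma)$. The DDE is exponentially stable \emph{if and only if} one of the scalar ordinary equations $y'=r_m(t)y$ is. If $a$ is almost periodic and the delay is constant, the exponent of \eqref{model} equals
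\begin{equation}\label{intro2}
\int\frac{\log|1-\lambda|}{\lambda}\,d\nu(\lambda),
\end{equation}
where $\nu$ is a compactly supported positive measure on $[0,\infty)$ whose moments are explicit mean values.

Estimate \eqref{intro1} is proved by following a solution from its last zero, as in Yorke's method, but against a time-dependent barrier. The exact criterion rests on a different fact: as a function of the feedback gain, the fundamental solution has only real zeros. The model for this part is the Thouless formula for Schr\"odinger operators \cite{CraigSimon,JM,Thouless}. The other sources of the argument are listed in Remark \ref{rmkSources}.

Section 2 fixes the setting. The averaged criteria are proved in Section 3 and the exact criterion in Section 4. Section 5 contains examples, two of which show that the main hypotheses cannot be relaxed.

\section{Phase space and notation}

We use the phase spaces of \cite{Faria,HMN}. Let $g:(-\infty,0]\to[1,\infty)$ be continuous and nonincreasing, with $g(0)=1$, $g(-\infty)=\infty$, and $g(\theta+u)/g(\theta)\to1$ uniformly as $u\to0^-$. The space $\mathcal C=C^0_g$ consists of the continuous $\phi:(-\infty,0]\to\R^n$ such that $\phi/g$ vanishes at $-\infty$, with norm $\|\phi\|=\sup|\phi|/g$. When $g(\theta)=\e^{-\gamma\theta}$ with $\gamma>0$, we write $C^0_\gamma$. Except in Theorem \ref{thmNorm}, $|\cdot|$ is the maximum norm. If $x_s\in\mathcal C$ and $x$ is continuous, then
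\begin{equation}\label{fading}
\|x_t\|\le\max\Big\{\|x_s\|,\max_{[s,t]}|x|\Big\}\quad(t\ge s),\qquad
\limsup_{t\to\infty}\|x_t\|=\limsup_{t\to\infty}|x(t)| .
\end{equation}

A \emph{kernel} is a family $\zeta=(\zeta_t)_{t\in\R}$ of finite Borel measures, depending measurably on $t$, with $\zeta_t$ carried by $(-\infty,t]$. We write $\mathcal L(t)x_t=\int\zeta_t(dv)\,x(v)$ with a matrix-valued kernel, and assume only that $\|\mathcal L(t)\|$ is locally integrable. Coefficients given for $t\ge0$ may be extended by zero. Solutions are locally absolutely continuous, and relations involving derivatives hold almost everywhere.

The fundamental solution $X(t,s)$ solves \eqref{gen} for $t\ge s$, with $X(s,s)=I$ and $X(t,s)=0$ for $t<s$. A solution of $x'=\mathcal L(t)x_t+f(t)$ on $[s,\infty)$ satisfies the variation of constants formula (see e.g.\ \cite{BB26})
\begin{equation}\label{voc}
x(t)=X(t,s)x(s)+\int_s^tX(t,u)\Big(f(u)+\int_{(-\infty,s)}\zeta_u(dv)\,x(v)\Big)du .
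\end{equation}

\begin{defn}
System \eqref{gen} is \emph{asymptotically stable} if, for each $s\ge0$, the solutions starting at time $s$ tend to zero and satisfy $\|x_t\|\le C(s)\|x_s\|$ for $t\ge s$. Its \emph{Bohl exponent} $\omega$ is the infimum of the numbers $\beta$ for which there is $C$ such that $\|x_t\|\le C\e^{\beta(t-s)}\|x_s\|$ for all $t\ge s\ge0$ and all solutions starting at time $s$. The system is \emph{exponentially stable} if $\omega<0$.
\end{defn}

The \emph{upper mean} of a locally integrable function is
\[
\mean{f}^+=\limsup_{T\to\infty}\ \sup_{s\ge0}\frac1T\int_s^{s+T}f(u)\,du .
\]
If $\mean f^+=-\mean{-f}^+$, as happens for almost periodic $f$, this number is the \emph{mean} $\mean f$. Finally, we put $r_+=\max\{r,0\}$ and
\[
\varphi(r)=\max_{0\le u\le r}\big(u-u^2/2\big)=\tfrac12\big(1-(1-r)_+^2\big),\qquad 0\le r\le\infty .
\]

\section{Linear systems with delays that are small on average}

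We begin with the scalar equation
\begin{equation}\label{scalar}
x'(t)=-a(t)\int x(v)\,\xi_t(dv),
\end{equation}
under the following hypothesis:
\begin{itemize}
\item[(H1)] $a\ge0$ is locally integrable, $h:\R\to\R$ is nondecreasing with $h(t)\le t$, and $\xi$ is a kernel such that $\xi_t$ is a probability measure on $[h(t),t]$.
\end{itemize}
Several discrete delays and distributed delays are allowed. Only the lower bound $h$ has to be monotone. For an arbitrary delay $\tau(t)$ with $t-\tau(t)\to\infty$, one may take $h(t)=\inf_{u\ge t}(u-\tau(u))$ whenever this is finite. Define
\begin{equation}\label{sigma}
\sigma(t)=\int_{h(t)}^ta(u)\,du,\qquad
\kappa(s)=\exp\varphi\Big(\int_{\{u\ge s:\ h(u)<s\}}a(u)\,du\Big).
\end{equation}
Then $1\le\kappa\le\sqrt\e$. In the absence of delay, $\sigma=0$ and $\kappa=1$.

The next lemma limits how much larger our barrier can have been in the past, whatever the length of the delay.

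\begin{lem}\label{lemWindow}
Let $h:[0,T]\to[0,T]$ be nondecreasing with $h(u)\le u$. Let $m=\e^\psi$, where $\psi$ is absolutely continuous and $\psi'(u)\ge u-h(u)-1$. Put $\rho(u)=\max_{[h(u),u]}m$. Then, for $h(t)\le v\le t\le T$,
\begin{equation}\label{window}
m(v)\le \e^{\varphi(t-v)}m(t)\le\sqrt\e\,m(t)\qquad\text{and}\qquad\int_v^t\rho(u)\,du\le\sqrt\e\,(t-v)\,m(t).
\end{equation}
\end{lem}

\begin{proof}
For $u\in[v,t]$ we have $h(u)\le v$, so $\psi'(u)\ge u-v-1$. Integration gives the first assertion. For the second one, translate time so that $[v,t]=[0,R]$.

Suppose that $0<R\le1$. On $[0,R]$, set
\[
p(u)=(1+h(u))_+\in[0,1],\qquad P(w)=\int_0^wp,\qquad \Delta=\max_{0\le w\le R}\big(w^2/2-P(w)\big)\ge0 .
\]
Since $\psi'(u)\ge u-p(u)$, we have
\[
\psi(w)-\psi(R)\le P(R)-R^2/2+\big(w^2/2-P(w)\big),\qquad 0\le w\le R .
\]
For $h(u)\le w\le0$, the first assertion gives $\psi(w)-\psi(0)\le\varphi(-h(u))=(1-p(u)^2)/2$. Let $\tilde p=\min\{1,(p^2+2\Delta)^{1/2}\}$, so that $\max\{\Delta,(1-p^2)/2\}=\Delta+(1-\tilde p^2)/2$. The two estimates yield
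\begin{equation}\label{rho}
\rho(u)\le\sqrt\e\,m(R)\exp\big(P(R)+\Delta-R^2/2-\tilde p(u)^2/2\big).
\end{equation}

We claim that $\int_0^R\tilde p\ge P(R)+\Delta$. As $\tilde p\ge p$, we may assume $\Delta>0$. Let the maximum $\Delta$ be attained at $w$, and put $\delta=2\Delta/w^2\in(0,1]$. The number $(1-\delta)p+\delta w$ is at most $1$, and by convexity its square is at most $p^2+2\Delta$. Hence $\tilde p-p\ge\delta(w-p)$. Since $P(w)\le w^2/2$, the claim follows from
\[
\int_0^w(\tilde p-p)\ge\delta\big(w^2-P(w)\big)\ge\delta w^2/2=\Delta .
\]

Let $\bar p$ be the average of $\tilde p$ over $[0,R]$. The function $\e^{-y^2/2}$ is concave on $[0,1]$. Therefore \eqref{rho}, the claim and Jensen's inequality give
\[
\frac1R\int_0^R\rho\le\sqrt\e\,m(R)\exp\big(R\bar p-R^2/2-\bar p^2/2\big)\le\sqrt\e\,m(R).
\]

If $R>1$, then $m$ is nondecreasing on $[1,R]$. It suffices to apply the previous case on $[0,1]$ and the bound $\rho\le\sqrt\e\,m$ on $[1,R]$.
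\end{proof}

\begin{thm}\label{thmA}
Assume (H1). For $t\ge s$, the fundamental solution of \eqref{scalar} satisfies
\begin{equation}\label{main}
|X(t,s)|\le\kappa(s)\exp\Big(-\int_s^ta(1-\sigma)\Big),
\end{equation}
and every solution starting at time $s$ satisfies \eqref{intro1}. Hence \eqref{scalar} is asymptotically stable if $\int_0^ta(1-\sigma)\to\infty$, and in particular if
\begin{equation}\label{meancond}
\int_0^\infty a=\infty\qquad\text{and}\qquad\limsup_{t\to\infty}\frac{\int_0^ta(u)\sigma(u)\,du}{\int_0^ta(u)\,du}<1 .
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: normalization.} Fix $s<t$. We prove \eqref{main} with the integral in $\kappa(s)$ restricted to $u\le t$. Replacing $a$ by $a+\vare$ and letting $\vare\to0$, we may assume that $a$ is bounded away from zero. Taking $\int_s^ua$ as the new time, we may then assume that $a\equiv1$ and $s=0$. Put
\[
x=X(\cdot,0),\qquad h_0=\max\{h,0\},\qquad\sigma_0(u)=u-h_0(u)\le\sigma(u),
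\]
and let $r_0$ be the length of the interval $\{u\in[0,t]:h(u)<0\}$. For $\vare>0$, define
\[
m(u)=\exp\Big(\varphi(r_0)+\vare(1+u)+\int_0^u(\sigma_0-1)\Big).
\]
It is enough to show that $|x|<m$ on $[0,t]$. Suppose not, and let $T>0$ be the first time at which $|x(T)|=m(T)$.

If $x>0$ on $[0,T]$, put $r=\min\{r_0,T\}$. Then $x$ is nonincreasing on $[0,T]$, and $x'\le-x$ on $(r,T)$. Thus $x(T)\le\e^{r-T}$. On the other hand $m(T)>\exp(\varphi(r)+r^2/2-T)\ge\e^{r-T}$, a contradiction. So $x$ has a last zero $t_0\in(0,T)$. Changing the sign of $x$ if necessary, we assume that $x>0$ on $(t_0,T]$.

\emph{Step 2: the delay interval reaches back beyond $t_0$.} Apply Lemma \ref{lemWindow} to $h_0$ and $m$. On $[0,T]$ we have $|x|\le m$ and $|x'|\le\rho$. Hence, with $K=\sqrt\e\,m(t_0)$,
\[
|x(v)|\le K\min\{1,t_0-v\},\qquad h_0(t_0)\le v\le t_0 .
\]
It follows from \eqref{scalar} that $x'\le K\delta$ on $[t_0,T]$, where $\delta(u)=\min\{1,(t_0-h_0(u))_+\}$. The function $\delta$ is nonincreasing, and its integral is positive because $x(T)>0$. Let
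\[
t_1=\sup\{u\in[t_0,T]:\delta(u)>0\},\qquad L=t_1-t_0,\qquad D=\int_{t_0}^{t_1}\delta\in(0,L],\qquad p=\frac{KD}L .
\]
By the monotonicity of $\delta$,
\begin{equation}\label{slope}
x(t_1)-x(v)\le p\,(t_1-v)\quad\text{for }t_0\le v\le t_1;\qquad\text{in particular, }x(t_1)\le pL .
\end{equation}
On $(t_0,t_1)$ we have $\sigma_0(u)\ge u-t_0+\delta(u)$. With $L_1=\min\{L,1\}$, this gives
\begin{equation}\label{mt1}
m(t_1)>K\exp\Big(\frac{L^2-1}2+D-L\Big)\ge\frac{pL}{L_1}\exp\Big(\frac{L_1^2-1}2\Big).
\end{equation}
The last inequality comes from $\e^{y-1}\ge y$. Indeed, if $L\le1$, then $\e^{D-L}\ge\e^{D/L-1}\ge D/L$. If $L\ge1$, the exponent in the middle term is at least $D-1$, and $K\e^{D-1}\ge KD=pL$.

\emph{Step 3: the delay interval lies after $t_0$.} For $u\in(t_1,T]$ we have $h(u)\ge t_0$, so $x$ is nonincreasing on $[t_1,T]$. Put $\ell(u)=(t_1-h(u))_+$. By \eqref{slope},
\[
x'(u)\le-\min\{x(u),\,x(t_1)-p\ell(u)\},\qquad t_1<u<T .
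\]
Since $x+p\ell$ is nonincreasing, there is $t_2\in[t_1,T]$ such that $x+p\ell>x(t_1)$ on $(t_1,t_2)$ and $x+p\ell\le x(t_1)$ on $(t_2,T)$. Let $\Delta=t_2-t_1$ and $E=\int_{t_1}^{t_2}\ell$. Then
\[
x(t_2)\le x(t_1)(1-\Delta)+pE\le p\,\big(L|1-\Delta|+E\big).
\]
On $(t_1,t_2)$ we have $\ell>0$, hence $\sigma_0(u)=u-t_1+\ell(u)$. Thus $m(t_2)\ge m(t_1)\exp(\Delta^2/2-\Delta+E)$. By \eqref{mt1} and $\e^{y-1}\ge y$,
\[
m(t_2)>\frac{pL}{L_1}\exp\Big(\frac{L_1^2+(1-\Delta)^2}2+E-1\Big)\ge\frac{pL}{L_1}\big(L_1|1-\Delta|+E\big)\ge x(t_2).
\]
On $(t_2,T)$ we have $x'\le-x$ and $m'\ge-m$. Therefore $x(T)<m(T)$, and this contradiction proves \eqref{main}.

\emph{Step 4: arbitrary initial data.} Return to the original time, and let $N=\max_{[h(s),s]}|x|$. The inner integral in \eqref{voc} is at most $Na(u)$ in modulus, and it vanishes unless $h(u)<s$. For such $u$ we have $\int_s^ua(1-\sigma)\le r-r^2/2$, where $r=\int_s^ua$. Consequently
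\[
|x(t)|\exp\Big(\int_s^ta(1-\sigma)\Big)\le\sqrt\e\,N\Big(1+\int_0^\infty\e^{r-r^2/2}dr\Big)\le\sqrt\e\,\big(1+\sqrt{2\pi\e}\big)N\le9N .
\]
The statements on stability follow from this estimate and \eqref{fading}.
\end{proof}

\begin{rmk}
The constant $1$ in \eqref{meancond} is optimal, even for a constant delay and a smooth periodic coefficient (Example \ref{exSharp}). Neither Theorem \ref{thmA} nor the $3/2$ theorem contains the other. The latter allows $\sigma\equiv1.4$, while the former allows $\sigma$ to be unbounded.
\end{rmk}

We turn to systems with delayed diagonal feedback and arbitrary couplings with infinite delay,
\begin{equation}\label{sys}
x_i'(t)=-a_i(t)\int x_i(v)\,\xi_{i,t}(dv)+\sum_{j=1}^nL_{ij}(t)x_{j,t},\qquad i=1,\dots,n .
\end{equation}
Here the $L_{ij}(t)$ are bounded linear functionals on the scalar space $C^0_g$, with locally integrable norms. Each triple $(a_i,h_i,\xi_i)$ is assumed to satisfy (H1). With $\sigma_i,\kappa_i$ as in \eqref{sigma}, define
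\[
d_i=a_i(1-\sigma_i),\qquad b_{ij}=\kappa_i\|L_{ij}\|,\qquad M(t)=\diag\big(d_1(t),\dots,d_n(t)\big)-\big[b_{ij}(t)\big].
\]
No sign condition is imposed on the functions $d_i$.

\begin{thm}\label{thmSys}
(a) Let $\mathcal C=C^0_\gamma$, let $w\in\R^n$ be a positive vector, and put
\[
\beta(t)=\min\Big\{\gamma,\ \min_i\frac{(M(t)w)_i}{w_i}\Big\},\qquad\tau(t)=\max_i\,(t-h_i(t)).
\]
Then the solutions of \eqref{sys} starting at time $s$ satisfy
\[
\|x_t\|\le9\,\frac{\max_iw_i}{\min_iw_i}\,\e^{\gamma\tau(s)}\exp\Big(-\int_s^t\beta\Big)\|x_s\|,\qquad t\ge s .
\]
Thus \eqref{sys} is asymptotically stable if $\int_0^t\beta\to\infty$. It is exponentially stable if $\tau$ is bounded and $\mean{-\beta}^+<0$.

(b) Let $\mathcal C=C^0_g$ be arbitrary. Suppose that $\int_0^td_i\to\infty$ for every $i$, that the numbers
\[
\Gamma_{ij}=\limsup_{t\to\infty}\int_0^t\e^{-\int_u^td_i}\,b_{ij}(u)\,du
\]
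are finite, and that the matrix $\Gamma$ has spectral radius less than $1$. Then \eqref{sys} is asymptotically stable.
\end{thm}

\begin{proof}
Regard the sum in \eqref{sys} as a forcing term. By \eqref{voc} and Theorem \ref{thmA},
\begin{equation}\label{compare}
|x_i(t)|\le9\,\e^{-\int_s^td_i}\max_{[h_i(s),s]}|x_i|+\sum_j\int_s^t\e^{-\int_u^td_i}\,b_{ij}(u)\|x_{j,u}\|\,du .
\end{equation}

(a) Dividing $x_i$ by $w_i$, we may assume that $w=(1,\dots,1)$. Let $y(t)=y_0\exp(-\int_s^t\beta)$ with $y_0>9\e^{\gamma\tau(s)}\|x_s\|$. Suppose that $|x|\le y$ on $[s,T]$. Since $\e^{\gamma t}y(t)$ is nondecreasing, $\|x_u\|\le y(u)$ on this interval. Moreover $y'\ge-d_iy+\sum_jb_{ij}y$ for each $i$. Comparison with \eqref{compare} gives $|x_i(T)|<y(T)$. Hence $|x|$ never reaches $y$, and the estimate follows. For the last assertion, note that $\beta\le\gamma$ and $\mean{-\beta}^+<0$ imply $\int_s^t\beta\ge\vare(t-s)-C$ for some $\vare,C>0$ and all $t\ge s\ge0$.

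(b) There are $\theta<1$ and a positive vector $w$ with $\Gamma w<\theta w$. Again we may take $w=(1,\dots,1)$. Choose $T\ge s$ such that $\sum_j\int_0^t\e^{-\int_u^td_i}b_{ij}(u)\,du\le\theta$ for $t\ge T$ and all $i$. Let $N(t)=\max\{\|x_s\|,\max_{[s,t]}|x|\}$. By Gronwall's inequality and \eqref{compare}, there is a constant $C$, independent of the solution, such that
\[
N(T)\le C\|x_s\|,\qquad |x(t)|\le C\|x_s\|+\theta N(t)\quad(t\ge T).
\]
Therefore $N(t)\le C\|x_s\|/(1-\theta)$. Let $l=\limsup_{t\to\infty}|x(t)|$. Using \eqref{fading}, and \eqref{compare} with a large initial time, we get $l\le\theta(l+\vare)$ for every $\vare>0$. Thus $l=0$.
\end{proof}

\begin{rmk}
In \cite[Section 4]{Faria}, the diagonal delays are bounded and the analogue of $M(t)w$ must be nonnegative at all large times. Theorem \ref{thmSys} requires neither. Nothing is lost for constant data with one diagonal delay $\tau_i$ in each equation. In that case the condition of \cite{Faria} implies $a_i(1-a_i\tau_i)>(1+a_i\tau_i)\sum_j\|L_{ij}\|$ (for $w=(1,\dots,1)$), and then $\kappa_i\le1+a_i\tau_i$. On the other hand, \cite{Faria} weighs several diagonal delays separately, whereas we use a common bound $h_i$.
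\end{rmk}

Lemma \ref{lemWindow} also applies to systems with no sign or diagonal structure. Fix any norm in $\R^n$, and let $\mu(A)=\lim_{\vare\to0^+}(|I+\vare A|-1)/\vare$ be the logarithmic norm. The following result extends the inequality $|X(t,s)|\le\exp\int_s^t\mu(A)$ for ordinary equations \cite{Coppel}.

\begin{thm}\label{thmNorm}
Let $a,h$ be as in (H1), and let $\sigma$ be given by \eqref{sigma}. Suppose that the matrix measure $\zeta_t$ is carried by $[h(t),t]$ and has total variation at most $a(t)$. Put $A(t)=\zeta_t([h(t),t])$, and let $c=1.4215\ldots$ be the root of $c\log c=1/2$. Then the fundamental matrix of \eqref{gen} satisfies
\[
|X(t,s)|\le c\,\exp\int_s^t\big(\mu(A(u))+c\,a(u)\sigma(u)\big)\,du,\qquad t\ge s .
\]
In particular, \eqref{gen} is asymptotically stable if $\int_0^t(\mu(A)+c\,a\sigma)\to-\infty$.
\end{thm}

\begin{proof}
As in Step 1 above, we reduce to $a\equiv1$, $s=0$, and define $h_0,\sigma_0$. Then $\mu(A)\ge-1$. Let $x=X(\cdot,0)x_0$ with $|x_0|=1$, let $\chi$ be the indicator function of $\{h<0\}$, and set
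\[
m(u)=\exp\Big(\vare+\int_0^u\big(\mu(A)+\max\{c\sigma_0,\chi\}\big)\Big),\qquad\rho(u)=\max_{[h_0(u),u]}m .
\]
Lemma \ref{lemWindow} applies to the functions $m(u/c)^c$ and $c\,h_0(u/c)$. So, for $h_0(u)\le v<u$, the average of $\rho^c$ over $[v,u]$ is at most $\sqrt\e\,m(u)^c$. By H\"older's inequality, the average of $\rho$ is at most $\e^{1/(2c)}m(u)=c\,m(u)$.

As long as $|x|\le m$, we have $|x'|\le\rho$, and therefore
\[
|x|'(u)\le\mu(A(u))|x(u)|+\sup_{h(u)\le v\le u}|x(u)-x(v)|\le\mu(A(u))|x(u)|+\max\{c\sigma_0(u),\chi(u)\}\,m(u).
\]
Thus $(m-|x|)'\ge\mu(A)(m-|x|)$, and $|x|$ never reaches $m$. Where $\chi=1$ we have $\sigma_0(u)=u$. Hence the integral of $\max\{c\sigma_0,\chi\}-c\sigma_0$ is at most $\int_0^\infty(1-cu)_+\,du=\log c$. Letting $\vare\to0$ gives the estimate. Arbitrary initial data are treated as in Step 4.
\end{proof}

By Example \ref{exSharp}, the best coefficient of $a\sigma$ in Theorem \ref{thmNorm} lies in $[1,c]$. We have not determined it.

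\section{Linear equations with totally positive delays}

We now look for conditions that are also necessary. Consider
\begin{equation}\label{tp}
x'(t)=-d(t)x(t)-\int x(v)\,\eta_t(dv),
\end{equation}
where $d$ is real and locally integrable, and $\eta$ is a nonnegative kernel with locally integrable mass. We write $X(t,s;z)$ for the fundamental solution of the equation in which $\eta$ is multiplied by a gain $z\in\mathbb C$.

\begin{defn}
A kernel $\eta$ is \emph{totally positive} if, for all $k\ge1$ and $t_1<\dots<t_k$, the signed measure
\[
\det[\eta_{t_i}(dv_j)]=\sum_{\pi\in S_k}\operatorname{sgn}(\pi)\,\eta_{t_{\pi(1)}}(dv_1)\cdots\eta_{t_{\pi(k)}}(dv_k)
\]
is nonnegative on $\{v_1<\dots<v_k\}$.
\end{defn}

The hypotheses of this section are:
\begin{itemize}
\item[(H2)] $\eta$ is totally positive;
\item[(H3)] $d$ is bounded, and there are $\gamma>\max\{0,\sup d\}$ and $B>0$ such that $\int\e^{\gamma(t-v)}\eta_t(dv)\le B$ for all $t$.
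\end{itemize}

We use two standard facts \cite{Karlin}. The first is the composition formula: for bounded Borel functions $f_1,\dots,f_k$,
\begin{equation}\label{CB}
\det\Big[\int f_j\,d\eta_{t_i}\Big]=\int_{v_1<\dots<v_k}\det[f_j(v_l)]\,\det[\eta_{t_i}(dv_l)] .
\end{equation}
The second is that
\begin{equation}\label{stair}
\det\big[\mathbf 1_{\{v_l\le w_j\}}\big]\ge0\qquad\text{for }v_1<\dots<v_k,\quad w_1<\dots<w_k .
\end{equation}
Indeed, unless this matrix has a zero row or two equal rows, it is triangular with unit diagonal.

\begin{lem}\label{lemTP}
Let $p,q\ge0$ be Borel functions. The following kernels are totally positive, provided their masses are finite:

(i) $p(t)\delta_{h(t)}$ with $h$ nondecreasing, and $p(t)q(v)\mathbf 1_{\{v\le t\}}\,dv$;

(ii) $p(t)q(v)\eta_t(dv)$ and $(\eta\circ\zeta)_t=\int\zeta_u\,\eta_t(du)$, if $\eta$ and $\zeta$ are totally positive.
\end{lem}

\begin{proof}
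For the first kernel, only the identity permutation can charge $\{v_1<\dots<v_k\}$. The second case follows from \eqref{stair}, and the third from the definition. For the composition, \eqref{CB} shows that $\det[(\eta\circ\zeta)_{t_i}(I_j)]\ge0$ for disjoint intervals $I_1<\dots<I_k$. Every open subset of $\{v_1<\dots<v_k\}$ is a countable disjoint union of such boxes $I_1\times\dots\times I_k$, which proves the assertion.
\end{proof}

Thus (H2) holds for $a(t)x(t-\tau)$ with any $a\ge0$. It also holds for variable delays with $\tau'(t)\le1$, for sampled feedback, and for the infinite delays $a(t)\int_0^\infty u^k\e^{-bu}x(t-\tau-u)\,du$ with $k=0,1,\dots$

Put $\tilde\eta_t(dv)=\e^{\int_v^td}\,\eta_t(dv)$. Looking for a solution of the form $\exp(-\int(d+Q))$ leads to the generalized characteristic equation
\begin{equation}\label{gce}
Q(t)=z\int\exp\Big(\int_v^tQ\Big)\tilde\eta_t(dv).
\end{equation}
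Its formal solution $Q=\sum_{k\ge1}q_kz^k$ is given by $q_1(t)=\tilde\eta_t(\R)$ and
\begin{equation}\label{qk}
q_{k+1}(t)=\sum_{j=1}^k\frac1{j!}\sum_{\substack{k_1+\dots+k_j=k\\ k_1,\dots,k_j\ge1}}\int\prod_{l=1}^j\Big(\int_v^tq_{k_l}\Big)\,\tilde\eta_t(dv).
\end{equation}
For equation \eqref{model}, the first terms are
\[
q_1=a,\qquad q_2=a\sigma,\qquad q_3(t)=a(t)\Big(\tfrac12\sigma(t)^2+\int_{h(t)}^ta\sigma\Big).
\]
For $t\ge s$, let $q^s_k(t)$ be defined by the same recursion with $\tilde\eta_t$ restricted to $[s,t]$. These functions are locally integrable, and $0\le q_k^s\le q_k$.

\begin{thm}\label{thmProd}
Assume (H2). For all $t\ge s$ there are numbers $\lambda_0\ge0$ and $\lambda_1,\lambda_2,\ldots\ge0$, with finite sum, such that
\begin{equation}\label{prod}
X(t,s;z)=\e^{-\int_s^td}\ \e^{-\lambda_0z}\prod_{j\ge1}(1-\lambda_jz),\qquad z\in\mathbb C .
\end{equation}
The positive measure $\nu_{t,s}=\lambda_0\delta_0+\sum_{j\ge1}\lambda_j\delta_{\lambda_j}$ has the moments
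\begin{equation}\label{mom}
\int\lambda^{k-1}\,d\nu_{t,s}(\lambda)=k\int_s^tq_k^s(u)\,du,\qquad k\ge1 .
\end{equation}
\end{thm}

\begin{proof}
Multiplying $x(u)$ by $\exp\int_s^ud$ removes $d$ and replaces $\eta$ by $\tilde\eta$. Since $X$ vanishes before time $s$, we may also restrict the kernel to $[s,\infty)$. By Lemma \ref{lemTP}, we may therefore assume that $d=0$ and that $\eta_u$ is carried by $[s,u]$.

Take a uniform partition $s=v_0<\dots<v_N=t$. Put $J_1=[v_0,v_1]$, $J_i=(v_{i-1},v_i]$ for $i\ge2$, and
\[
E_{ij}=\int_{J_i}\eta_u(J_j)\,du,\qquad\alpha_i=\sum_jE_{ij},\qquad K_{ij}=\sum_{l\le j}E_{il}=\int_{J_i}\eta_u((-\infty,v_j])\,du .
\]
Note that $E_{ij}=0$ for $j>i$. Consider the Euler scheme
\[
x_0=1,\qquad x_i-x_{i-1}=-z\sum_{j\le i}E_{ij}x_{j-1}.
\]
The values $X(v_i,s;z)$ satisfy this recursion up to an error $|z|\alpha_i\vare_N$, where $\vare_N\to0$ bounds the oscillation of $X(\cdot,s;z)$ on the cells. Since $\sum\alpha_i$ does not depend on $N$, the discrete Gronwall inequality shows that $x_N\to X(t,s;z)$, locally uniformly in $z$.

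Let $\mathbf 1$ be the column vector of ones. The matrix $W=\alpha\mathbf 1^T-K$ is strictly lower triangular. The increments $y_i=x_i-x_{i-1}$ satisfy $(I+zW)y=-z\alpha$. Hence
\begin{equation}\label{det}
x_N=1-z\mathbf 1^T(I+zW)^{-1}\alpha=\det(I+zW-z\alpha\mathbf 1^T)=\det(I-zK).
\end{equation}
The minor of $K$ with rows $i_1<\dots<i_k$ and columns $j_1<\dots<j_k$ equals
\begin{equation}\label{minor}
\int_{J_{i_1}\times\dots\times J_{i_k}}\det\big[\eta_{u_p}((-\infty,v_{j_q}])\big]_{p,q}\,du_1\cdots du_k .
\end{equation}
The integrand is nonnegative by \eqref{CB} and \eqref{stair}.

By the theorem of Gantmacher and Krein, a matrix all of whose minors are nonnegative has only real nonnegative eigenvalues \cite[Chapter 5]{Pinkus}. So $X(t,s;\cdot)$ is a locally uniform limit of polynomials which equal $1$ at the origin and have only positive zeros. By the theorem of Laguerre and P\'olya, every such limit has the form $\e^{-\lambda_0z}\prod(1-\lambda_jz)$, with nonnegative summable $\lambda_j$ \cite[Chapter VIII]{Levin}. This is \eqref{prod}.

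For small $|z|$, the function $X(\cdot,s;z)$ has no zeros in $[s,t]$. Then $Q=-X'/X$ is analytic in $z$ with values in $L^1[s,t]$, and it solves \eqref{gce} with the restricted kernel. Hence $-\log X(t,s;z)=\sum_kz^k\int_s^tq_k^s$. Comparing coefficients with \eqref{prod} gives \eqref{mom}.
\end{proof}

Formula \eqref{prod} can be written as
\begin{equation}\label{pot}
\log|X(t,s;z)|=-\int_s^td+\int\frac{\log|1-z\lambda|}{\lambda}\,d\nu_{t,s}(\lambda).
\end{equation}
Here and below, quotients by $\lambda$ are extended to $\lambda=0$ by continuity.

\begin{lem}\label{lemMom}
Assume (H2), (H3), and let $\Lambda=B/(\gamma-\sup d)$. Then $\nu_{t,s}$ is carried by $[0,\Lambda]$ and has mass at most $B(t-s)$. Each $q_k$ is bounded, and $q_k(t)-q_k^s(t)\to0$ as $t-s\to\infty$, uniformly in $s$.
\end{lem}

\begin{proof}
With $b=\gamma-\sup d$, we have $\int\e^{b(t-v)}\tilde\eta_t(dv)\le B$. Let $S_N=\sum_{k\le N}q_k\Lambda^{-k}$, with $S_0=0$. If $S_N\le b$, then \eqref{qk} gives
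\[
S_{N+1}(t)\le\Lambda^{-1}\int\exp\Big(\int_v^tS_N\Big)\tilde\eta_t(dv)\le B/\Lambda=b .
\]
Hence $q_k^s\le q_k\le b\Lambda^k$ for all $k$. The assertions about $\nu_{t,s}$ now follow from \eqref{mom}.

The last assertion is proved by induction on $k$. In the integrals defining $q_k(t)$ and $q_k^s(t)$, the integrands are bounded by a fixed polynomial in $t-v$. So the part with $v<t-r$ is uniformly small when $r$ is large. For fixed $r$, the integrands on $[t-r,t]$ differ by $o(1)$ as $t-s\to\infty$. This is trivial for $k=1$, and for $k>1$ it follows from the induction hypothesis.
\end{proof}

We can now define the tests. Let $R=\max\{1,(\Lambda-1)^2\}$. For $m=0,1,\dots$, consider the polynomials
\begin{equation}\label{Pm}
P_m(\lambda)=\frac12\int_1^{(1-\lambda)^2}\frac{1-(1-u)(1-u/R)^m}{u}\,du=\sum_{k=1}^{2m+2}p_{mk}\lambda^k ,
\end{equation}
and set
\begin{equation}\label{rm}
r_m(t)=-d(t)+\sum_{k=1}^{2m+2}k\,p_{mk}\,q_k(t),\qquad\omega_m=\mean{r_m}^+ .
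\end{equation}
In particular, $P_0(\lambda)=-\lambda+\lambda^2/2$ and $r_0=-d-q_1+q_2$.

\begin{thm}\label{thmExact}
Assume (H2), (H3). Then $\omega_0\ge\omega_1\ge\cdots$, and the Bohl exponent of \eqref{tp} in $C^0_\gamma$ is
\[
\omega=\max\Big\{-\gamma,\ \lim_{m\to\infty}\omega_m\Big\}.
\]
In particular, \eqref{tp} is exponentially stable if and only if $\mean{r_m}^+<0$ for some $m$.
\end{thm}

\begin{proof}
\emph{Step 1: reduction to the fundamental solution.} Since $\|x_t\|\ge\e^{-\gamma(t-s)}\|x_s\|$, we have $\omega\ge-\gamma$. For $\beta>-\gamma$, consider the property
\begin{equation}\label{Xb}
|X(t,s;1)|\le C\e^{\beta(t-s)}\qquad\text{for some $C$ and all }t\ge s\ge0 .
\end{equation}
The inner integral in \eqref{voc} is at most $B\e^{-\gamma(u-s)}\|x_s\|$ in modulus. Hence \eqref{Xb} implies $\omega\le\beta$. Conversely, \eqref{Xb} holds for every $\beta>\omega$. Indeed, by \eqref{voc}, $X(t,s;1)$ is the limit as $k\to\infty$ of the solutions with initial data $(1+k\theta)_+$, and these data have norm $1$.

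\emph{Step 2: the upper bound.} For $\lambda\in[0,\Lambda]$ with $\lambda\ne1$, we have
\[
P_m(\lambda)-\log|1-\lambda|=\frac12\int_1^{(1-\lambda)^2}\frac{u-1}u\Big(1-\frac uR\Big)^m du .
\]
This quantity is nonnegative and decreases to $0$ as $m\to\infty$. By monotone convergence, $P_m(1)$ decreases to $-\infty$. Also $P_m(0)=0$ and $P_m'(0)=-1$. Thus $P_m(\lambda)/\lambda$ decreases to $\lambda^{-1}\log|1-\lambda|$ everywhere on $[0,\Lambda]$. Define
\[
F_m(t,s)=-\int_s^td+\int\frac{P_m(\lambda)}\lambda\,d\nu_{t,s}(\lambda).
\]
By \eqref{pot}, $F_m\ge F_{m+1}\ge\log|X(t,s;1)|$. By \eqref{mom} and Lemma \ref{lemMom},
\begin{equation}\label{Fm}
F_m(t,s)=\int_s^tr_m+o(t-s)\qquad\text{as }t-s\to\infty,\text{ uniformly in }s .
\end{equation}
It follows that $\omega_m\ge\omega_{m+1}$. Moreover $X(t,s;1)$ is bounded when $t-s$ is bounded, so \eqref{Xb} holds for every $\beta>\max\{-\gamma,\omega_m\}$. Hence $\omega\le\max\{-\gamma,\omega_m\}$ for every $m$.

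\emph{Step 3: the lower bound.} Fix $\beta>\omega$, and let $C$ be as in \eqref{Xb}. For $\vare>0$, put $z=1+i\vare$. By variation of constants,
\[
X(t,s;z)=X(t,s;1)-i\vare\int_s^tX(t,u;1)\int_{[s,u]}X(v,s;z)\,\eta_u(dv)\,du .
\]
Let $N(t)=\max_{s\le v\le t}\e^{-\beta(v-s)}|X(v,s;z)|$. Since $-\beta<\gamma$, (H3) gives $N(t)\le C+CB\vare\int_s^tN$. Therefore
\begin{equation}\label{pert}
\log|X(t,s;z)|\le\log C+(\beta+CB\vare)(t-s).
\end{equation}
Because $z$ is not real, the functions
\[
G_m(\lambda)=\frac{P_m(\lambda)-\log|1-z\lambda|}\lambda
\]
are continuous on $[0,\Lambda]$. They decrease with $m$, and their limit is nonpositive since $|1-z\lambda|\ge|1-\lambda|$. By Dini's theorem, applied to $(G_m)_+$, we have $G_m\le\vare$ on $[0,\Lambda]$ for large $m$. For these $m$, \eqref{pot} and Lemma \ref{lemMom} yield
\[
F_m(t,s)\le\log|X(t,s;z)|+B\vare(t-s).
\]
Together with \eqref{Fm} and \eqref{pert}, this gives $\lim_m\omega_m\le\beta+(C+1)B\vare$. Letting $\vare\to0$ and then $\beta\to\omega$ completes the proof.
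\end{proof}

For a bounded delay, $\gamma$ may be taken arbitrarily large. When the means exist, the limit has a closed form.

\begin{cor}\label{corThouless}
Assume (H2), (H3), and suppose that $d$ and all the $q_k$ have means. Then there is a unique positive measure $\nu$ on $[0,\Lambda]$ with $\int\lambda^{k-1}d\nu=k\mean{q_k}$ for all $k\ge1$, and
\begin{equation}\label{thouless}
\omega=\max\Big\{-\gamma,\ -\mean d+\int\frac{\log|1-\lambda|}\lambda\,d\nu(\lambda)\Big\}.
\end{equation}
This applies in particular to $x'(t)=-d(t)x(t)-a(t)x(t-\tau)$ with almost periodic $d$ and $a\ge0$.
\end{cor}

\begin{proof}
By \eqref{mom} and Lemma \ref{lemMom}, the measures $\nu_{t,0}/t$ are carried by $[0,\Lambda]$, and their moments converge to $k\mean{q_k}$. So they converge weakly to the unique measure $\nu$ with these moments. Then $\omega_m=-\mean d+\int\lambda^{-1}P_m\,d\nu$, and \eqref{thouless} follows by monotone convergence. In the last case, \eqref{qk} shows that every $q_k$ is almost periodic.
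\end{proof}

Since (H2) is preserved under composition, the criterion also covers negative feedback loops of any length:
\begin{equation}\label{loop}
\begin{split}
x_1'(t)&=-d_1(t)x_1(t)-b_1(t)x_n(h_1(t)),\\
x_i'(t)&=-d_i(t)x_i(t)+b_i(t)x_{i-1}(h_i(t)),\qquad i=2,\dots,n .
\end{split}
\end{equation}

\begin{cor}
Let the functions $d_i$, $b_i\ge0$ and $t-h_i(t)\ge0$ be bounded, and let each $h_i$ be nondecreasing. Assume that $\inf d_i>\gamma>\max\{0,\sup d_1\}$ for $i\ge2$. Put $H_{i,t}=b_i(t)\delta_{h_i(t)}$ and $V_{i,t}(dv)=\mathbf 1_{\{v\le t\}}\e^{-\int_v^td_i}dv$, and define $r_m$ by \eqref{rm} with
\[
d=d_1,\qquad\eta=H_1\circ V_n\circ H_n\circ\dots\circ V_2\circ H_2 .
\]
Then \eqref{loop} is exponentially stable in $C^0_\gamma$ if and only if $\mean{r_m}^+<0$ for some $m$.
\end{cor}

\begin{proof}
Hypothesis (H2) holds by Lemma \ref{lemTP}. Each factor of $\eta$ satisfies a bound as in (H3), hence so does $\eta$. Solving successively for $x_2,\dots,x_n$ from time $s$, we obtain
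\[
x_1'(t)=-d_1(t)x_1(t)-\int_{[s,t]}x_1(v)\,\eta_t(dv)+f(t),\qquad|f(t)|\le C\e^{-\gamma(t-s)}\|x_s\| .
\]
Here $f=0$ if $x(s)=(1,0,\dots,0)$ and $x$ vanishes before $s$. So $X(t,s;1)$ is an entry of the fundamental matrix of \eqref{loop}, and it decays exponentially if \eqref{loop} is exponentially stable. Conversely, \eqref{Xb} with $\beta<0$ gives uniform exponential decay of $x_1$, and then of $x_2,\dots,x_n$. The result follows from Theorem \ref{thmExact} and Step 1 of its proof.
\end{proof}

The determinant \eqref{det} also shows that, for a discrete delay, \eqref{intro1} needs no sign condition on the coefficient.

\begin{thm}\label{thmOsc}
Let $h$ be as in (H1), let $a$ be a locally integrable real or complex function, and put $\sigma(t)=\int_{h(t)}^t|a|$. Every solution of $x'(t)=-a(t)x(h(t))$ starting at time $s$ satisfies
\[
|x(t)|\le9\,\exp\Big(\int_s^t\big(|a|\sigma-\re a\big)\Big)\max_{[h(s),s]}|x|,\qquad t\ge s .
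\]
In particular, if $a$ is bounded, then $x'(t)=-a(t)x(t-\tau)$ is exponentially stable in $C^0_\gamma$ whenever
\begin{equation}\label{L2}
\mean{\tau|a|^2-\re a}^+<0 .
\end{equation}
\end{thm}

\begin{proof}
Let $K$ and $\widehat K$ be the matrices in the proof of Theorem \ref{thmProd} for the kernels $|a|\delta_h$ and $a\delta_h$. Denote their eigenvalues by $\lambda_j$ and $\hat\lambda_j$, ordered by decreasing modulus. Identity \eqref{det} and the convergence of the scheme do not depend on the sign of the kernel.

By \eqref{minor}, each minor of $\widehat K$ is at most the corresponding minor of $K$ in modulus. So the $k$th compound matrix of $\widehat K$ has spectral radius at most that of the $k$th compound matrix of $K$. This means that $|\hat\lambda_1\cdots\hat\lambda_k|\le\lambda_1\cdots\lambda_k$ for every $k$. By Weyl's lemma on majorization \cite[Section 3.3]{HJ}, these inequalities imply $\sum|\hat\lambda_j|^2\le\sum\lambda_j^2=\tr K^2$. Since $|1-w|\le\exp(-\re w+|w|^2/2)$, we get
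\[
|\det(I-\widehat K)|\le\exp\big(-\re\tr\widehat K+\tfrac12\tr K^2\big).
\]
Let $U=\{u\in[s,t]:h(u)\ge s\}$. Then $\tr\widehat K=\int_Ua$. The Taylor coefficients of $\log\det(I-zK)$ converge as $N\to\infty$, so $\frac12\tr K^2\to\int_s^tq_2^s\le\int_U|a|\sigma$. The integral of $\re a-|a|\sigma$ over $[s,t]\setminus U$ is at most $\max_r(r-r^2/2)=1/2$. Hence
\[
|X(t,s)|\le\sqrt\e\,\exp\int_s^t\big(|a|\sigma-\re a\big).
\]
Step 4 of the proof of Theorem \ref{thmA} now gives the estimate. For a constant delay, $2|a(u)a(v)|\le|a(u)|^2+|a(v)|^2$ implies $\int_s^t|a|\sigma\le\tau\int_{s-\tau}^t|a|^2$, which proves the last assertion.
\end{proof}

\begin{rmk}
For positive delayed feedback, Gy\H ori and Horv\'ath \cite{GH} characterized attractivity by means of the generalized characteristic equation and the associated inequality; see also \cite[Section 3]{Faria}. For negative feedback, \eqref{gce} need not have a real solution. For example, $x'(t)=-x(t-\tau)$ has $q_k=(k\tau)^{k-1}/k!$, and $\sum q_k$ diverges when $\tau>1/\e$. Theorem \ref{thmExact} shows that the terms of this divergent series still determine stability. It does not provide an a priori bound on the index $m$ that is needed.
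\end{rmk}

\begin{rmk}\label{rmkSources}
Positivity of the compound operators of scalar DDEs was proved, and applied to Floquet theory, by Mallet-Paret and Nussbaum \cite{MPN}. For a discrete delay, $X(t,s;-z)$ is a continuous version of the independence polynomial of a claw-free graph, whose zeros are real by a theorem of Chudnovsky and Seymour \cite{CS}. The bound for a product by its first two power sums is the one in the inequalities of Carleman and Sz\'asz \cite{Szasz}. Formula \eqref{thouless} is analogous to the formula of Thouless \cite{Thouless}; see \cite{JM} for the almost periodic theory and \cite{BCDFK} for an extension to other two-dimensional cocycles. The passage from nonreal to real gains by semicontinuity is in the spirit of Craig and Simon \cite{CraigSimon}. To our knowledge, these ideas have not been combined before to obtain stability criteria for DDEs.
\end{rmk}

\section{Examples}

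The first two examples concern the sharpness of the results, and the others show how they are applied.

\begin{exmp}\label{exSharp}
Let $a\ge0$ be smooth and $2\tau$-periodic, with $a=0$ on $[\tau,2\tau]$ and $\int_0^\tau a=2$. Consider $x'(t)=-a(t)x(t-\tau)$. On $[0,\tau]$ we have $\sigma(t)=\int_0^ta$. So both $a$ and $a\sigma$ have integral $2$ over a period, and the limit in \eqref{meancond} equals $1$.

The solution which equals $1$ on $[-\tau,0]$ equals $-1$ on $[\tau,2\tau]$, and it is $4\tau$-periodic. Thus the strict inequality in \eqref{meancond} cannot be relaxed. For the same reason, the coefficient of $\sigma$ in \eqref{intro1} cannot be decreased, whatever constant replaces $9$.
\end{exmp}

\begin{exmp}
The mean of the delay itself cannot replace that of its monotone bound. Let $\vare>0$, $L=1+3/\vare$ and $T>L+\vare$. Consider $x'(t)=-x(t-\tau(t))$, where $\tau$ is $T$-periodic and
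\[
\tau(t)=t\ \text{ on }[0,L),\qquad\tau(t)=0\ \text{ on }[L,T-\vare),\qquad\tau(t)=t-L\ \text{ on }[T-\vare,T).
\]
Then
\[
x(T)=(1-L)\big(\e^{-(T-\vare-L)}-\vare\big)x(0),\qquad\mean\tau\le\vare+\frac{L^2}{2T}.
\]
For large $T$ the multiplier is close to $3$, although $\mean\tau<2\vare$. Here $r_0=\tau-1$, so the example also shows that (H2) cannot be omitted from Theorem \ref{thmExact}.
\end{exmp}

\begin{exmp}
In $C^0_\gamma$ with $\gamma=1$, consider
\[
x_i'(t)=-x_i(t-\tau_i(t))+\sum_{j=1}^nc_{ij}(t)\int_0^\infty\e^{-2u}x_j(t-u)\,du,\qquad i=1,\dots,n .
\]
Fix $\tau_0\ge0$ and $0<\ell<2$. Suppose that $\tau_i(t)\le\tau_0+t-k^2$ on the intervals $[k^2,k^2+\ell\sqrt k)$, $k\ge1$, and that $\tau_i(t)\le\tau_0$ elsewhere. This describes a feedback whose data may be frozen for longer and longer periods.

Denote this upper bound for the delays by $\sigma(t)$. Then $t-\sigma(t)$ is nondecreasing, and $t^{-1}\int_0^t\sigma\to\tau_0+\ell^2/4$. Moreover $\|L_{ij}(t)\|=|c_{ij}(t)|$. By Theorem \ref{thmSys}(a), the system is asymptotically stable, and all solutions decay at an exponential rate, if
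\[
\tau_0+\frac{\ell^2}4+\sqrt\e\,\limsup_{t\to\infty}\frac1t\int_0^t\max_i\sum_j|c_{ij}(u)|\,du<1 .
\]
Both the couplings and the diagonal delays may be unbounded. In that case neither the $3/2$ criteria nor the results of \cite{Faria} apply.
\end{exmp}

\begin{exmp}
Let $\theta_1,\dots,\theta_N$ be distinct positive frequencies, and consider
\[
x'(t)=-a(t)x(t-\tau),\qquad a(t)=1+\sqrt{2/N}\,\sum_{j=1}^N\cos\theta_jt .
\]
We have $\mean a=1$ and $\mean{a^2}=2$. By \eqref{L2}, the equation is exponentially stable for $\tau<1/2$, for every $N$ and every choice of frequencies.

If the frequencies are small and rationally independent, then $\int_{t-\tau}^ta$ stays close to each of the values $\tau(1\pm\sqrt{2N})$ over long intervals. For large $N$, the frozen equations are strongly unstable there. By comparison, the explicit tests for oscillating coefficients in \cite{Gil} and \cite{BB22} (see also \cite{BBD}) involve a bound on the primitive of the oscillating part, and here this bound blows up as the frequencies tend to zero.
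\end{exmp}

\begin{exmp}
Consider \eqref{model} with $h$ nondecreasing, $a$ and $t-h(t)$ bounded, and $\mean a>0$. Suppose that $\sigma(t)$ equals a constant $\sigma_0$. Then \eqref{qk} gives $q_k=a\,(k\sigma_0)^{k-1}/k!$. So the measure $\nu$ in Corollary \ref{corThouless} is $\mean a$ times that of the autonomous equation $x'(t)=-x(t-\sigma_0)$.

Consequently, the test $\omega_0<0$ holds exactly when $\sigma_0<1$, and some test $\omega_m<0$ holds exactly when $\sigma_0<\pi/2$. In this case the sequence of tests goes beyond $3/2$ and recovers the constant of Ladas, Sficas and Stavroulakis \cite{LSS}.
\end{exmp}

\begin{thebibliography}{99}\small

\bibitem{BB22} L. Berezansky and E. Braverman, On exponential stability of linear delay equations with oscillatory coefficients and kernels, Differential Integral Equations 35 (2022), 559--580.

\bibitem{BB26} L. Berezansky and E. Braverman, On exponential stability of generalized linear functional differential equations, arXiv:2610.22696.

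\bibitem{BBD} L. Berezansky, E. Braverman and A. Domoshnitsky, On exponential stability of linear and nonlinear delay differential equations: a review and new results, arXiv:2601.03454.

\bibitem{BCDFK} J. Bezerra, A. Cai, P. Duarte, C. Freijo and S. Klein, A dynamical Thouless formula, arXiv:2208.06022.

\bibitem{BMP} D. Bresch-Pietri, F. Mazenc and N. Petit, Robust compensation of a chattering time-varying input delay with jumps, Automatica 92 (2018), 225--234.

\bibitem{Chudinov} K. M. Chudinov, Development of approaches to the Myshkis problem on the stability of a first-order differential equation with aftereffect, Mat. Trudy 29 (2026), no.~1, 142--162.

\bibitem{CS} M. Chudnovsky and P. Seymour, The roots of the independence polynomial of a clawfree graph, J. Combin. Theory Ser. B 97 (2007), 350--357.

\bibitem{Coppel} W. A. Coppel, Stability and Asymptotic Behavior of Differential Equations, Heath, Boston, 1965.

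\bibitem{CraigSimon} W. Craig and B. Simon, Subharmonicity of the Lyaponov index, Duke Math. J. 50 (1983), 551--560.

\bibitem{Faria} T. Faria, Stability for nonautonomous linear differential systems with infinite delay, J. Dynam. Differential Equations 34 (2022), 747--773; arXiv:2001.08544.

\bibitem{FZ} E. Fridman and J. Zhang, Averaging of linear systems with almost periodic coefficients: a time-delay approach, Automatica 122 (2020), 109287.

\bibitem{Gil} M. I. Gil', Stability of delay differential equations with oscillating coefficients, Electron. J. Differential Equations 2010, no.~99, 1--5.

\bibitem{GHT} I. Gy\H ori, F. Hartung and J. Turi, Preservation of stability in delay equations under delay perturbations, J. Math. Anal. Appl. 220 (1998), 290--312.

\bibitem{GH} I. Gy\H ori and L. Horv\'ath, Sharp estimation for the solutions of delay differential and Halanay type inequalities, Discrete Contin. Dyn. Syst. 37 (2017), 3211--3242.

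\bibitem{HMN} Y. Hino, S. Murakami and T. Naito, Functional Differential Equations with Infinite Delay, Lecture Notes in Math. 1473, Springer, Berlin, 1991.

\bibitem{HJ} R. A. Horn and C. R. Johnson, Topics in Matrix Analysis, Cambridge Univ. Press, 1991.

\bibitem{JM} R. Johnson and J. Moser, The rotation number for almost periodic potentials, Comm. Math. Phys. 84 (1982), 403--438.

\bibitem{Karlin} S. Karlin, Total Positivity, Vol. I, Stanford Univ. Press, 1968.

\bibitem{LSS} G. Ladas, Y. G. Sficas and I. P. Stavroulakis, Asymptotic behavior of solutions of retarded differential equations, Proc. Amer. Math. Soc. 88 (1983), 247--253.

\bibitem{Levin} B. Ja. Levin, Distribution of Zeros of Entire Functions, Amer. Math. Soc., Providence, 1980.

\bibitem{MPN} J. Mallet-Paret and R. D. Nussbaum, Tensor products, positive linear operators, and delay-differential equations, J. Dynam. Differential Equations 25 (2013), 843--905.

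\bibitem{Malygina} V. V. Malygina, The Myshkis $3/2$ theorem and its generalizations, Siberian Math. J. 64 (2023), 1372--1384.

\bibitem{Myshkis} A. D. Myshkis, On solutions of linear homogeneous differential equations of the first order of stable type with a retarded argument, Mat. Sbornik 28 (1951), 641--658.

\bibitem{Pinkus} A. Pinkus, Totally Positive Matrices, Cambridge Univ. Press, 2010.

\bibitem{STZ} J. W.-H. So, X. H. Tang and X. Zou, Stability in a linear delay system without instantaneous negative feedback, SIAM J. Math. Anal. 33 (2002), 1297--1304.

\bibitem{SB} J. I. Stavroulakis and E. Braverman, Stability and oscillation of linear delay differential equations, J. Differential Equations 293 (2021), 282--312.

\bibitem{Szasz} O. Sz\'asz, On sequences of polynomials and the distribution of their zeros, Bull. Amer. Math. Soc. 49 (1943), 377--383.

\bibitem{Thouless} D. J. Thouless, A relation between the density of states and range of localization for one dimensional random systems, J. Phys. C 5 (1972), 77--81.

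\bibitem{Yoneyama} T. Yoneyama, The $3/2$ stability theorem for one-dimensional delay-differential equations with unbounded delay, J. Math. Anal. Appl. 165 (1992), 133--143.

\bibitem{Yorke} J. A. Yorke, Asymptotic stability for one dimensional differential-delay equations, J. Differential Equations 7 (1970), 189--202.

\end{thebibliography}

\end{document}
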